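\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\N{\mathbf{N}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\newcommand{\vv}{\par\vspace{1ex}}
\newcommand{\pf}{\vv\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\vv\refstepcounter{para}\textbf{\thepara\ \ #1}\ }
\newcommand{\sectioning}[1]{\vv\vv\refstepcounter{section}\textbf{\thesection. #1}\par\nopagebreak}

\begin{document}

{\footnotesize\noindent Running head: One equation for the non-integers \hfill December 2026

\noindent Math.\ Subj.\ Class.\ (2020): 03B25, 11U05}

\vspace{20mm}

\begin{center}
{\Large One equation for the non-integers, and

\vspace{1ex}

undecidability over $\Q$ with one universal quantifier}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

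\begin{quote}
{\small\textbf{Abstract.} From a conjecture on elliptic divisibility sequences, Cornelissen and Zahidi derived a model of $\Z$ in $\Q$ with one universal variable and one quantifier change, and the undecidability of the $\Sigma_3$- and $\Pi_2$-theories of $\Q$. We give a short unconditional proof. It rests on one explicit equation, whose solvability is determined by two valuation estimates, the product formula and the Hasse--Minkowski theorem.

The same equation, together with the curve $y^2=x^3+8$, gives the sharpest form of their statement: no algorithm decides whether every member of a given one-parameter family of hypersurfaces over $\Q$ has a rational point.}
\end{quote}

\vv\vv

\textbf{Introduction.}

\vv

How many universal quantifiers does it take to speak about integers in the field of rational numbers? Julia Robinson \cite{Ro} showed that $\Z$ is definable in $\Q$, using several alternations of quantifiers. Call a formula $\Pi_2^+$ if it has the shape $(\forall \mathbf{x})(\exists \mathbf{y})(F=0)$ for a polynomial $F$ over $\Z$, and $\Sigma_3^+$ if a further existential block stands in front. Under a conjecture on inert primitive divisors in elliptic divisibility sequences, Cornelissen and Zahidi \cite[Theorems 4.2 and 5.3]{CZ} state the following. We prove it with no hypothesis.

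\vv

\textbf{Main Theorem.} {\sl \textup{(a)} $\Z$ has a model in $\Q$ that is defined with one universal variable and one quantifier change.

\textup{(b)} The $\Pi_2^+$-theory and the $\Sigma_3^+$-theory of $\Q$ are undecidable.

\textup{(c)} Truth in $\Q$ is undecidable already for $\Pi_2^+$-sentences with one universal variable.}

\vv

The statement is known today, and our contribution is the proof. Poonen \cite{Po} defined $\Z$ by a $\Pi_2^+$-formula with two universal variables. Koenigsmann \cite{Ko} proved that $\Q\setminus\Z$ is diophantine, and obtained (a) and (b). The simplest earlier proof of Koenigsmann's theorem known to us is that of Daans \cite{Da1}; see \cite{Hu} for another, and \cite{Da2,Su1,Su2} for refinements that save unknowns. Like Koenigsmann, Daans works in stages. The semilocal ring attached to a quaternion algebra is written as a sum of two sets of traces, which needs a counting argument over finite fields. A definition of its Jacobson radical is built from that of the ring. Finally the algebra varies in a family restricted by $2$-adic conditions.

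We replace these stages by one step: {\sl a rational number $t$ is not an integer if and only if
$$aX^2+bY^2+abZ^2+(1+a)^2(1+b)^2=2^{12}\,ab\,(1+t^{10})^2$$
has a rational solution with $a,b>0$.} The reason is this. As $a$ and $b$ are positive, the form $W^2+aX^2+bY^2+abZ^2$ is anisotropic at some prime $p$. If $t$ is integral at $p$, the right hand side is $p$-adically negligible beside the square $(1+a)^2(1+b)^2$, and a solution would give a zero of that form. If $t$ has a pole at $p$, it is the square that is negligible, and there is an obvious local solution. The details are in \ref{key}, and (a) and (b) follow in a few lines (\ref{thmab}).

Part (c) needs more. The proof of (b) spends a universal variable on each unknown of a diophantine equation, and so, as far as we can see, does the argument in \cite[\S5]{CZ}. The only earlier unconditional route to (c) that we know passes through the recent negative solution of Hilbert's Tenth Problem over $\Q$ by OpenAI \cite{OAI}, or the diophantine definition of $\Z$ by Bhargava and Burungale \cite{BB}. These results are much stronger than (c), and much harder: \cite{BB} uses a height bound for abelian surfaces, a rank criterion for congruent number curves and the Green--Tao theorem. We instead store a whole computation in one integer $u$. Each prime factor $p$ of $u$ carries two numbers, the exponents of $2$ and $3$ in the order modulo $p$ of a fixed point on $y^2=x^3+8$. These exponents can be prescribed (\ref{primes}), and the equation above lets us read them back (\ref{read}).

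\vv

\textbf{Remarks.} (i) Testing integrality by a ternary form and Hasse--Minkowski is Robinson's idea. Ramification sets of quaternion algebras were brought in by Poonen. It was Koenigsmann who used reciprocity to make such a set non-empty and then demanded a pole at each of its members, and Daans who did so with a single family of algebras. A rational function of the parameters that offsets their valuations also occurs in \cite[\S5]{Da2}, and definite ternary forms detect poles at fixed primes in \cite[Theorem 1.1]{Su2}.

\vv

(ii) Combining a curve of rank one with a predicate at inert primes is the plan of Pheidas \cite{Ph} and of \cite{CZ}. Our points of order six are modelled on the odd divisibility sequences of \cite[\S2]{CZ}, and the congruence in \ref{primes} is akin to the Jacobi symbol argument of \cite[\S7]{CZ}. Poonen and Shlapentokh \cite{PS} store data in the divisibility of an index by two fixed primes. Coding combinatorial objects by finite sets of primes is suggested in \cite[\S3]{Ko}.

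\vv

(iii) No result of the papers mentioned so far is used below. We quote only textbook number theory and two classical undecidable problems. The conjecture of \cite{CZ} and the divisibility criterion \cite[3.5]{CZ}, through which it is applied there, are bypassed and not proved.

\vv

(iv) Sections \ref{prelim} and \ref{equation} contain the whole proof of (a) and (b). Sections \ref{curve} and \ref{one} serve only for (c).

\sectioning{Preliminaries on formul{\ae} and quadratic forms.}\label{prelim}

\para{Diophantine sets and models.}\label{dio}
A relation on $\Q$ is {\sl diophantine} if it is defined by a formula $(\exists\mathbf{y})(F=0)$. Products and sums of squares of polynomials show that such relations are closed under $\vee$ and $\wedge$. The relations $t\neq0$ (``$t$ has an inverse'') and $t\geq0$ (``$t$ is a sum of four squares'') are diophantine. So we may also use strict inequalities, and substitute rational functions where they are defined. All these constructions are effective.

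A {\sl model} of $\Z$ in $\Q$ is a bijection of $\Z$ with a definable subset $D$ of some $\Q^d$ under which the graphs of addition and multiplication become definable. In (a), the bounds apply to the formul{\ae} for $D$ and for both graphs; in \cite{CZ} they are written $t(D)\leq1$ and $c(D)\leq1$.

\para{Quadratic forms.}\label{forms}
We write $v_p$ for the $p$-adic valuation, and call a prime $p$ a {\sl pole} of $t\in\Q$ if $v_p(t)<0$. For positive $a,b\in\Q$, put
$$\varphi=aX^2+bY^2+abZ^2,\qquad \Delta(a,b)=\{p\text{ prime}:(-a,-b)_p=-1\},$$
where $(\ ,\ )_p$ is the Hilbert symbol. The set $\Delta(a,b)$ depends only on $a$ and $b$ modulo squares. The following facts are in \cite[Chapters II--IV]{Se}.
\begin{itemize}
\item[(Q1)] Every element of $1+4p\Z_p$ is a non-zero square in $\Q_p$.
\item[(Q2)] If $p$ is odd and $v_p(b)=0$, then $p\in\Delta(a,b)$ if and only if $v_p(a)$ is odd and $-b$ is not a square modulo $p$.
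\item[(Q3)] $\Delta(a,b)$ is finite of odd cardinality. (This is the product formula, as the symbol at the real place is $-1$.)
\item[(Q4)] If $p\in\Delta(a,b)$, then $W^2+\varphi$ has no non-trivial zero over $\Q_p$. If $p\notin\Delta(a,b)$, then $\varphi$ represents every element of $\Q_p$.
\item[(Q5)] (Hasse--Minkowski) If $\varphi$ represents a non-zero rational number over $\R$ and over every $\Q_p$, then it does so over $\Q$.
\end{itemize}

\para{Lemma.}\label{single}
{\sl For every prime $p$ there are $a,b>0$ with $\Delta(a,b)=\{p\}$.}

\pf By (Q2) and (Q3), $\Delta(1,1)=\{2\}$. For odd $p$, Dirichlet's theorem gives a prime $q\equiv7 \pmod 8$ such that $-q$ is a non-square modulo $p$. Since $-q$ is a square in $\Q_2$, (Q2) gives $\{p\}\subseteq\Delta(p,q)\subseteq\{p,q\}$. Now apply (Q3). \qed

\sectioning{An equation for the non-integers.}\label{equation}

\para{Proposition.}\label{key}
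{\sl Let $a,b,t\in\Q$ with $a,b>0$, put $s=64(1+t^{10})$, and consider the equation
\begin{equation}
aX^2+bY^2+abZ^2=abs^2-(1+a)^2(1+b)^2. \tag{$\ast$}
\end{equation}

\textup{(i)} If $(\ast)$ has a rational solution, then every $p\in\Delta(a,b)$ is a pole of $t$.

\textup{(ii)} If every $p\in\Delta(a,b)$ is a pole of $t$, then $(\ast)$ has a rational solution once $a$ and $b$ are multiplied by suitable non-zero squares.}

\pf Put
$$\theta=\frac{a}{(1+a)^2}\cdot\frac{b}{(1+b)^2}\cdot s^2.$$
The right hand side of $(\ast)$ equals both $-(1+a)^2(1+b)^2(1-\theta)$ and $abs^2(1-\theta^{-1})$.

(i) Let $p\in\Delta(a,b)$ and $v=v_p$, and suppose $v(t)\geq0$, so that $v(s^2)\geq12v(2)$. By (Q4), $-a$ is not a square in $\Q_p$, so $v(1+a)\leq2v(2)$ by (Q1). Hence the valuation of $a/(1+a)^2$ is at least $-4v(2)$ if $v(a)=0$. If $v(a)\neq0$, it is $|v(a)|$. The same holds for $b$. For odd $p$, one of $v(a),v(b)$ is non-zero by (Q2), and so $v(\theta)\geq1$. For $p=2$ we get $v(\theta)\geq12-8=4$. In both cases $1-\theta$ is a non-zero square in $\Q_p$. Then $(\ast)$ reads $\varphi=-W^2$ with $W\in\Q_p^\times$, which contradicts (Q4).

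(ii) First scale $a$ and $b$ to be squarefree integers. The rationals that are units at all primes of $\Delta(a,b)$ are dense in $\R$. Scaling again by squares of such numbers, we arrange that $1\leq a,b\leq2$, while $v_p(a),v_p(b)\in\{0,1\}$ for all $p\in\Delta(a,b)$. Then $\theta\geq2^{12}/81>1$. For $p\in\Delta(a,b)$ we have $v_p(s)\leq6-10=-4$, so $v_p(\theta)\leq2-8=-6$. Hence $1-\theta^{-1}$ is a non-zero square in $\R$ and in these $\Q_p$, and
$$(X,Y,Z)=\bigl(0,\,0,\,s\sqrt{1-\theta^{-1}}\bigr)$$
solves $(\ast)$ there. At all other primes there is a solution by (Q4). Now apply (Q5). \qed

\para{Example.}
Take $a=b=1$. For $t=0$, equation $(\ast)$ asks for three squares with sum $4080=16\cdot255$, which is impossible since $255\equiv7\pmod 8$. For $t=1/2$ it has the solution $(0,0,1023/16)$.

\para{Corollary.}\label{poles}
{\sl The following relations are diophantine:

\textup{(i)} ``$a,b>0$ and every $p\in\Delta(a,b)$ is a pole of $t$'';

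\textup{(ii)} ``$t_1,\dots,t_k$ have a common pole'', for each $k\geq1$;

\textup{(iii)} ``$t\notin\Z$''.}

\pf By \ref{key}, relation (i) says that $a,b>0$ and that $(\ast)$ is solvable for $(a\alpha^2,b\beta^2,t)$ with some $\alpha,\beta\neq0$. Every $\Delta(a,b)$ is non-empty by (Q3), and every singleton occurs by \ref{single}. So (ii) says that for some $a,b$, relation (i) holds for each of $t_1,\dots,t_k$. Relation (iii) is the case $k=1$. \qed

\para{Theorem.}\label{thmab}
{\sl The inclusion $\Z\subset\Q$ is a model defined by $\Pi_2^+$-formul{\ae} with one universal variable. The $\Pi_2^+$- and $\Sigma_3^+$-theories of $\Q$ are undecidable.}

\pf A rational number $t$ is an integer exactly when no integer lies strictly between $t-1$ and $t$:
$$t\in\Z\iff(\forall u)\,(u\notin\Z\ \vee\ u\leq t-1\ \vee\ u\geq t).$$
The bracket is diophantine by \ref{poles}. To define the graph of addition or multiplication, put the brackets for $t_1,t_2,t_3$ and the equation $t_3=t_1+t_2$ or $t_3=t_1t_2$ in conjunction, under the same $\forall u$.

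A polynomial $G\in\Z[u_1,\dots,u_k]$ has no zero in $\Z^k$ if and only if
$$(\forall u_1\dots u_k)\,(u_1\notin\Z\ \vee\dots\vee\ u_k\notin\Z\ \vee\ G(u_1,\dots,u_k)\neq0)$$
holds in $\Q$. This can be rewritten effectively as a $\Pi_2^+$-sentence, and with a dummy quantifier as a $\Sigma_3^+$-sentence. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav}, no algorithm decides whether $G$ has a zero in $\Z^k$. \qed

\vv

This proves parts (a) and (b) of the Main Theorem.

\sectioning{Storing a sequence in one integer.}\label{curve}

\para{Lemma.}\label{rank}
{\sl The elliptic curve $E:y^2=x^3+8$ has rank one over $\Q$.}

\pf The duplication formula on $E$ is
\begin{equation}
x(2Q)=\frac{x(x^3-64)}{4(x^3+8)},\qquad x=x(Q). \tag{\ref{rank}.1}
\end{equation}
So twice the point $(1,3)$ has $x$-coordinate $-7/4$, and has infinite order by the Nagell--Lutz theorem.

For the upper bound we use descent by $2$-isogeny \cite[III.6]{ST}. After a translation, $E$ and its $2$-isogenous curve are $y^2=x^3+\alpha x^2+\beta x$ with $(\alpha,\beta)=(-6,12)$ and $(12,-12)$. For each curve, consider the squarefree $d\mid\beta$ for which $W^2=dU^4+\alpha U^2V^2+(\beta/d)V^4$ has an integer solution with $U,V$ coprime. They form a subgroup of $\langle-1,2,3\rangle$ modulo squares, and the product of the two orders is $2^{\mathrm{rank}+2}$. Neither group contains $2$: reduction modulo $3$ gives $3\mid U$ and $3\mid W$, and then reduction modulo $9$ gives $3\mid V$. The first group contains no negative $d$, by signs. So the product is at most $2\cdot4$. \qed

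\para{The point $P$.}\label{point}
The curve $E$ has good reduction outside $\{2,3\}$. For a prime $p$ and $k\geq1$, the points with $v_p(x)\leq-2k$, together with $O$, form a subgroup of finite index in $E(\Q_p)$. For $Q\neq O$ in the subgroup with $k=2$, the formal logarithm gives $v_p(x(nQ))=v_p(x(Q))-2v_p(n)$. (See \cite[IV.6.4, VII.2, VII.6]{Si}.)

Fix $N\geq1$ divisible by the order of the torsion of $E(\Q)$ and by the indices of these subgroups for $k=2$ and $p=2,3$. By \ref{rank}, $NE(\Q)$ is infinite cyclic. Let $P$ be a generator, and write $x_n=x(nP)$ for $n\geq1$. Then:
\begin{itemize}
\item[(E1)] For each prime $p$ there is $r_p\geq1$ such that $p$ is a pole of $x_n$ if and only if $r_p\mid n$. For $p\geq5$, $r_p$ is the order of $P$ modulo $p$. Also $r_2=r_3=1$, so that $x_n\neq0$.
\item[(E2)] $v_\ell(x_1/x_n)=2v_\ell(n)$ for $\ell=2,3$.
\item[(E3)] The set $\{x_n:n\geq1\}=\{x(NQ):Q\in E(\Q),\ NQ\neq O\}$ is diophantine, and $x_{2n},x_{3n},x_{6n}$ are fixed rational functions of $x_n$.
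\end{itemize}

The next lemma supplies all the inert primes that we need.

\para{Lemma.}\label{primes}
{\sl For all $i,j\geq0$ there is a prime $p\equiv3\pmod 4$ with $v_2(r_p)=i+1$ and $v_3(r_p)=j+1$.}

\pf The group $E(\R)$ is a circle and $P$ has infinite order. So the points $nP$ with $n=2^i3^j(6k+1)$, $k\geq0$, are dense in $E(\R)$. Choose one with $x_n<4$, and write $nP=(A/B^2,C/B^3)$ in lowest terms. By (E1), $6\mid B$, and $C^2=A^3+8B^6$ gives $A\equiv1\pmod 4$. Thus $4B^2-A$ is positive, prime to $B$, and congruent to $3$ modulo $4$. It has a prime factor $p\equiv3\pmod4$, and $p\geq5$.

The reduction $Q$ of $nP$ modulo $p$ has $x(Q)=4$. By (\ref{rank}.1), $x(2Q)=x(4Q)=0$. Hence $2Q\neq O$ and $4Q=-2Q$. Also $3Q\neq O$, since $x(2Q)\neq x(Q)$. So $Q$ has order six. This means $r_p=6\gcd(r_p,n)$, which gives both valuations. \qed

\para{Definition.}
Let $u$ be a positive integer. By (Q2), the odd primes in $\Delta(u,1)$ are the $p\equiv3\pmod4$ with $v_p(u)$ odd. For $i\in\N=\{0,1,2,\dots\}$ put
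$$f_u(i)=\max\{v_3(r_p)\ :\ p\in\Delta(u,1),\ v_2(r_p)>i\},$$
with $\max\emptyset=0$. The function $f_u$ is non-increasing and eventually zero. Call $u$ {\sl good} if it is a product of distinct primes $\equiv3\pmod4$.

\para{Lemma.}\label{write}
{\sl Every non-increasing, eventually zero function $f:\N\to\N$ equals $f_u$ for some good $u$.}

\pf For each $k$ with $f(k)>0$, take from \ref{primes} a prime $p$ with $v_2(r_p)=k+1$ and $v_3(r_p)=f(k)$. These primes are distinct, and their product $u$ has $f_u(i)=\max_{k\geq i}f(k)=f(i)$. \qed

\para{Integer variables.}\label{types}
Let $\ell\in\{2,3\}$. An integer variable {\sl of type $\ell$} stands for $v_\ell(w)$, where $w$ is a non-zero rational variable. Adding such integers corresponds to multiplying the $w$. Moreover, $v_\ell(w)<0$ says that $w$ and $1/\ell$ have a common pole. So by \ref{poles}, linear equations and inequalities with integer coefficients among variables of one type are diophantine. Congruences to a fixed modulus and their negations are diophantine too, at the cost of a variable for the quotient. Hence so is every Boolean combination of these conditions. Below, $i$ has type $2$, and $j,j_0,j_1,j_2$ have type $3$.

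\para{Proposition.}\label{read}
{\sl There is a diophantine relation $\mathcal R(u,i,j)$ such that, for all positive integers $u$ and all $i,j\in\N$:

\textup{(i)} if $j=f_u(i)$, then $\mathcal R(u,i,j)$ holds;

\textup{(ii)} if $u$ is good and $\mathcal R(u,i,j)$ holds, then $j=f_u(i)$.}

\pf Let $\mathcal R$ be the conjunction of $u>0$ and the two conditions below, which will bound $f_u(i)$ from above and from below.
\begin{itemize}
\item[(U)] There are $m,n\geq1$ with $v_2(m)=i$ and $v_3(n)=j$ such that every $p\in\Delta(u,1)$ is a pole of $x_m^2+x_n^2$.
\item[(L)] Either $j=0$, or there is $n\geq1$ with $v_2(n)\geq i$ and $v_3(n)=j-1$ such that
$$\frac1u,\quad x_{6n},\quad\frac1{ux_{2n}},\quad\frac1{ux_{3n}}\quad\text{have a common pole.}$$
\end{itemize}
By (E3) we can quantify over $x_m$ and $x_n$ in place of $m$ and $n$. Then $\mathcal R$ is diophantine by (E2), \ref{types} and \ref{poles}.

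A prime $p\in\Delta(u,1)$ is $2$ or is $\equiv3\pmod4$. So $v_p(x_m^2+x_n^2)$ exceeds $2\min(v_p(x_m),v_p(x_n))$ by $0$ or $1$. By (E1), such a $p$ is therefore a pole of $x_m^2+x_n^2$ if and only if $r_p\mid m$ or $r_p\mid n$.

(i) Let $m$ be the least common multiple of $2^i$ and the $r_p$ with $p\in\Delta(u,1)$ and $v_2(r_p)\leq i$. Let $n$ be that of $3^j$ and the $r_p$ for the remaining $p\in\Delta(u,1)$. These satisfy (U). If $j>0$, let $p$ attain the maximum that defines $f_u(i)$. Then $6\mid r_p$, so $p\geq5$ and $p\mid u$. In (L), take $n=r_p/6$. The prime $p$ is a pole of $x_{6n}$ but not of $x_{2n}$ or $x_{3n}$, so it is a pole of all four numbers.

(ii) By (U), if $p\in\Delta(u,1)$ and $v_2(r_p)>i$, then $r_p\nmid m$, so $r_p\mid n$ and $v_3(r_p)\leq j$. Hence $f_u(i)\leq j$. If $j>0$, take $n$ and a common pole $p$ as in (L). Since $u$ is good, $p\in\Delta(u,1)$ and $v_p(u)=1$. Thus $p$ is not a pole of $x_{2n}$ or $x_{3n}$. So $r_p$ divides $6n$ but neither $2n$ nor $3n$. This gives $v_2(r_p)=v_2(n)+1>i$ and $v_3(r_p)=v_3(n)+1=j$, whence $f_u(i)\geq j$. \qed

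\sectioning{Undecidability with one universal quantifier.}\label{one}

\para{Conway's halting problem.}\label{conway}
Given a finite list of positive rational numbers, define $T:\Z\to\Z$ as follows: $T(n)=cn$ for the first $c$ in the list with $cn\in\Z$, and $T(n)=0$ if there is no such $c$. Note that $T(0)=0$. Conway \cite{Co} showed that these iterations simulate register machines, the registers being the exponents of fixed primes in $n$. Consequently, {\sl no algorithm decides, given the list and a positive integer $n_0$, whether the sequence $n_{i+1}=T(n_i)$ reaches $0$.}

\para{Theorem.}
{\sl No algorithm decides, given $F\in\Z[u,y_1,\dots,y_k]$, whether $(\forall u)(\exists y_1\dots y_k)(F=0)$ holds in $\Q$.}

\pf Given a list and $n_0$ as in \ref{conway}, consider the sentence
\begin{align*}
(\forall u)\ \Bigl[\ &u\notin\Z\ \vee\ u\leq0\ \vee\ (\exists\, i,j_0,j_1,j_2\geq0)\ \Bigl(\ \bigwedge_{h=0}^{2}\mathcal R(u,i+h,j_h)\\
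&\wedge\ \bigl[\,(i=0\ \wedge\ j_0-j_1\neq n_0)\ \vee\ j_1-j_2\neq T(j_0-j_1)\,\bigr]\Bigr)\Bigr].
\end{align*}
The graph of $T$ is a Boolean combination of linear equations and congruences. So by \ref{poles}, \ref{types} and \ref{read}, everything after $\forall u$ can be rewritten effectively as $(\exists\mathbf{y})(F=0)$. We claim that the sentence is true if and only if $(n_i)$ never reaches $0$.

Suppose it never does, and let $u$ be a positive integer. The sequence $d_i=f_u(i)-f_u(i+1)$ is eventually zero, so it differs from $(n_i)$. Hence $d_0\neq n_0$, in which case we take $i=0$, or $d_{i+1}\neq T(d_i)$ for some $i$. By \ref{read}(i), the values $j_h=f_u(i+h)$ satisfy the bracket.

Suppose now that $(n_i)$ reaches $0$. It then stays there, and \ref{write} gives a good $u$ with $f_u(i)=n_i+n_{i+1}+\cdots$ for all $i$. By \ref{read}(ii), the three relations $\mathcal R$ force $j_0-j_1=n_i$ and $j_1-j_2=n_{i+1}$. So the bracket fails for this $u$. \qed

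\vv

This proves part (c), and completes the proof of the Main Theorem.

\def\refname{\normalsize References}
\end{document}
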